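\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\one}{\mathbf 1}
\newcommand{\Gk}{\overline\Gamma_k}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{rem}[prop]{Remark}

\title[Weak continuity of $k$-curvature measures]
{Weak continuity of $k$-curvature measures by sup-convolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we give a short proof of the theorem of Dai, Wang and Zhou on the existence and weak continuity of $k$-curvature measures. Two explicit sup-convolutions take the place of the Perron lifting, and no Dirichlet problem is solved. The strict subharmonicity assumed in their theorem turns out to be unnecessary.
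\end{abstract}

\maketitle

\section{Introduction}

A potential theory for a nonlinear elliptic operator begins by attaching to each subsolution a measure which depends continuously on it. This was done for the complex Monge-Amp\`ere operator in \cite{BT1,BT2} and for the $k$-Hessian operators in \cite{TW1,TW2}; see \cite{HKM} for quasilinear operators. The mean curvature operator was treated by Dai, Trudinger and Wang \cite{DTW}, and the $k$-curvature operators by Dai, Wang and Zhou \cite{DWZ}. Our aim is an elementary proof of the main theorem of \cite{DWZ}.

Let $\Om$ be a domain in $\R^n$, $n\ge2$, and let $1\le k\le n$. We write $\sigma_k(\lambda)$ for the $k$-th elementary symmetric polynomial of $\lambda\in\R^n$, and $\sigma_k(A)$ for the sum of the principal $k\times k$ minors of a matrix $A$. The graph of $u\in C^2(\Om)$ has $k$-curvature
\begin{equation}
H_k[u]=\sigma_k\Big(D\Big(\frac{Du}{w}\Big)\Big),\qquad w=\sqrt{1+|Du|^2}.
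\end{equation}
Such a function is called {\it $H_k$-subharmonic} when the principal curvatures of its graph belong to
$$\Gk=\{\lambda\in\R^n\ |\ \sigma_l(\lambda)\ge0,\ l=1,\dots,k\}.$$
As in \cite{DWZ}, a locally bounded, upper semicontinuous function $u$ is called $H_k$-subharmonic when it has the following comparison property: if $G\Subset\Om$ is open, $h\in C^2(\overline G)$, $H_k[h]\le0$ in $G$ and $u\le h$ on $\p G$, then $u\le h$ in $G$. Weak convergence of measures will mean convergence against continuous functions with compact support in $\Om$.

We shall prove

\begin{theo}\label{main}
(i) To every locally bounded $H_k$-subharmonic function $u$ in $\Om$ one can assign a nonnegative Radon measure $\mu_k[u]$, in such a way that $\mu_k[u]=H_k[u]\,dx$ when $u\in C^2(\Om)$.
\newline
(ii) If $u_j$ and $u$ are locally bounded $H_k$-subharmonic functions and $u_j\to u$ a.e., then $\mu_k[u_j]\to\mu_k[u]$ weakly.
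\end{theo}

Theorem 1.1 of \cite{DWZ} is this statement for bounded functions which are in addition {\it strictly} $H_k$-subharmonic. We need no strictness, and we do not assume that the bounds on $u_j$ are uniform in $j$. For $k=1$ the result is due to \cite{DTW}, where unbounded functions are allowed as well. For semiconvex functions, curvature measures go back to Federer \cite{F}.

The proof in \cite{DWZ} is the only one we know for $1<k<n$. It combines an integral monotonicity inequality, repeated Perron liftings, and a smooth approximation obtained from an obstacle problem. Behind these steps lie the solvability of the Dirichlet problem for $H_k$ with its second derivative estimates \cite{I,T}, the Evans--Krylov theory, the interior gradient estimate \cite{K,W}, and the weak Harnack inequality of \cite{DTW}. None of these is used below. We quote only four classical facts: the convexity of G\aa rding's cone, Aleksandrov's theorem, the divergence structure of Jacobian minors, and the isoperimetric inequality.

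From \cite{DTW,DWZ} we keep the general plan, which is to compare the masses of two approximating sequences after modifying them in a collar. The difficulty, explained in \cite[Remark 5.4]{DWZ}, is that an $H_k$-subharmonic function does not survive mollification or the addition of a small function. Our observation is that suitable {\it sup-convolutions} of it can be perturbed by cut-off functions. With a logarithmic cusp as kernel, this gives an explicit substitute for the Perron lifting. With a quadratic kernel, it allows us to raise the function slightly at the price of a small error in the curvature condition, and this replaces the strictness. Once such errors are admitted, smooth approximation is also given by a formula.

Several of the devices are borrowed. Sup-convolution is standard in the theory of viscosity solutions \cite{LL,CIL}, and sup-convolutions of variable radius were used to perturb subsolutions by Caffarelli \cite{C}. Gaining from the concavity of a modulus, by testing at two points in coupled directions, is the method of Ishii and Lions \cite{IL}. The use of a negative principal curvature in $\Gk$ comes from the gradient estimates in \cite{K,W}. The smoothing formula is the familiar soft maximum.

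In \S2 we introduce the relaxed curvature condition. The two sup-convolutions are studied in \S3, and the smoothing in \S4. In \S5 we glue two approximating sequences together and deduce Theorem \ref{main}.

\section{Admissible functions}

We identify a symmetric matrix $X$ with the quadratic form $X(\xi)=X\xi\cdot\xi$. Norms of matrices are operator norms, $\one=(1,\dots,1)$, and inequalities between vectors are understood coordinatewise. For $p\in\R^n$ put $g_p=I+p\otimes p\ge I$, so that
\begin{equation}\label{shape}
D\Big(\frac{Du}{w}\Big)=\frac1w\,g_{Du}^{-1}D^2u .
\end{equation}
For $\eta\ge0$, let $F_\eta(p)$ be the set of symmetric matrices $X$ such that the eigenvalues $\lambda$ of $g_p^{-1}X$ satisfy $\lambda+\eta\one\in\Gk$.

The symmetric matrices with eigenvalues in $\Gk$ form a closed convex cone which contains the nonnegative matrices \cite{Ga,CNS}. Passing to a $g_p$-orthonormal basis, we obtain the following properties.
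\begin{itemize}
\item[(a)] $F_0(p)$ is a closed convex cone, and $F_\eta(p)=F_0(p)-\eta g_p$.
\item[(b)] If $X\in F_\eta(p)$ and $X\le Y+\theta g_p$ with $\theta\ge0$, then $Y\in F_{\eta+\theta}(p)$.
\item[(c)] If $X\in F_\eta(p)$ and $S$ is a linear map with $g_p(S\xi)=g_q(\xi)$ for all $\xi$, then the form $X(S\xi)$ belongs to $F_\eta(q)$.
\end{itemize}

If a $C^2$ function $\phi$ satisfies $\phi\ge u$ near $x$ and $\phi(x)=u(x)$, we call $(D\phi(x),D^2\phi(x))$ an {\it upper jet} of $u$ at $x$. A real valued, upper semicontinuous function is {\it $\eta$-admissible} if $X\in F_\eta(p)$ for all its upper jets $(p,X)$. This condition is local, becomes weaker as $\eta$ increases, and is preserved by taking the maximum of two functions. By (a), it implies $D^2u\in F_\eta(Du)$ at each point where $u$ has a second order expansion. For $u\in C^2$ the converse holds by (b).

\begin{lem}\label{visc}
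A locally bounded $H_k$-subharmonic function is $0$-admissible.
\end{lem}

\begin{proof}
Let $(p,X)$ be an upper jet of $u$ at a point, say $0$, and let $P$ be positive definite. The polynomial $h(x)=u(0)+p\cdot x+\frac12(X+P)(x)$ satisfies $\inf_{\p B_r}(h-u)>0$ for small $r$. If $H_k[h](0)<0$, then $h$ minus a small positive constant violates the comparison property in a small ball. Hence $\sigma_k(g_p^{-1}(X+P))\ge0$.

It follows that $\sigma_k\ge0$ on $\lambda+[0,\infty)^n$, where $\lambda$ denotes the eigenvalues of $g_p^{-1}X$. If $\sigma_l\ge0$ on this set, then also $\p_i\sigma_l\ge0$ there, because $\sigma_l$ is affine in each variable. Since $\sum_i\p_i\sigma_l=(n-l+1)\sigma_{l-1}$, downward induction gives $\lambda\in\Gk$.
\end{proof}

Subharmonicity will be used only through Lemma \ref{visc}. We also need two algebraic facts. The first allows us to change the gradient.

\begin{lem}\label{iso}
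For any $p,q\in\R^n$ there is a linear map $S$ such that
$$g_p(S\xi)=g_q(\xi),\qquad |S\xi-\xi|\le2|(p-q)\cdot\xi|\qquad\forall\ \xi\in\R^n .$$
\end{lem}

\begin{proof}
Let $w_p=\sqrt{1+|p|^2}$, $\nu_p=(-p,1)/w_p$ and $m=\nu_p+\nu_q$. The reflection of $\R^{n+1}$ in $m^\perp$ sends $\nu_q$ to $-\nu_p$. It therefore sends $(\xi,q\cdot\xi)\in\nu_q^\perp$ to a vector $(S\xi,p\cdot S\xi)\in\nu_p^\perp$ of the same length. The distance between these vectors is
$$\frac{2|(\xi,q\cdot\xi)\cdot m|}{|m|}=\frac{2|(p-q)\cdot\xi|}{w_p|m|},$$
and $|m|\ge m_{n+1}\ge1/w_p$.
\end{proof}

The second says that removing a negative eigenvalue leaves room in all directions.

\begin{lem}\label{cone}
If $\lambda'\in\R^{n-1}$, $\gamma>0$ and $(\lambda',-\gamma)\in\Gk$, then $(\lambda',0)-\frac\gamma n\one\in\Gk$.
\end{lem}

\begin{proof}
Let $\lambda=(\lambda',0)$. The hypothesis reads $\sigma_l(\lambda)\ge\gamma\sigma_{l-1}(\lambda)$ for $1\le l\le k$, where $\sigma_0=1$. In particular these numbers are positive. Take $s=-\gamma/n$ in the identity
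\begin{equation}\label{expand}
\sigma_l(\lambda+s\one)=\sum_{i=0}^l\binom{n-l+i}{i}s^i\sigma_{l-i}(\lambda).
\end{equation}
Each binomial coefficient is at most $n$ times the preceding one. So the terms alternate in sign and do not increase in absolute value. The first term is positive, hence the sum is nonnegative.
\end{proof}

\section{Lifting by sup-convolution}

Throughout this section $\Om'$ is a bounded open set, and $u$ is bounded and upper semicontinuous on $\overline{\Om'}$.

\begin{lem}\label{jets}
Let $\Phi\in C^0(\R^n)$, and let $(p,A)$ be an upper jet at $x$ of the function
$$x\mapsto\max_{y\in\overline{\Om'}}\{u(y)-\Phi(y-x)\}.$$
Suppose the maximum is attained at a point $y\in\Om'$ near which $u$ is $\eta$-admissible, and that $\Phi$ is $C^2$ near $y-x$. Put $P=D^2\Phi(y-x)$. Then $p=D\Phi(y-x)$, $A+P\ge0$, and for every linear map $R$ of $\R^n$ the form
\begin{equation}\label{couple}
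A(R\xi)+P(\xi-R\xi)
\end{equation}
belongs to $F_\eta(p)$.
\end{lem}

\begin{proof}
Let $\phi$ be a function defining the jet. For small $\xi$ and $z$,
$$u(y+\xi)\le\phi(x+z)+\Phi(y-x+\xi-z),$$
with equality at $\xi=z=0$. When $\xi=0$ the right hand side has a minimum at $z=0$, which gives the first two assertions. Taking $z=R\xi$, we get an upper jet of $u$ at $y$ with gradient $p$ and Hessian \eqref{couple}.
\end{proof}

We apply this first to the usual sup-convolution
\begin{equation}\label{quad}
u^t(x)=\max_{y\in\overline{\Om'}}\Big\{u(y)-\frac{|y-x|^2}{2t}\Big\},\qquad t>0.
\end{equation}
We call a function {\it semiconvex} if it is locally the sum of a convex function and a $C^2$ function. This class contains $u^t$. It is closed under sums, finite maxima, and composition with increasing $C^2$ functions.

\begin{lem}\label{raise}
Let $Z$ be open. Suppose that for each $x\in Z$ the maximum in \eqref{quad} is attained at a point of $\Om'$ near which $u$ is $\eta$-admissible. If $\zeta\in C^2(Z)$ and $|D^2\zeta|+4|D\zeta|^2/t\le\theta$, then $u^t+\zeta$ is $(\eta+\theta)$-admissible in $Z$.
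\end{lem}

\begin{proof}
If $(q,X)$ is an upper jet of $u^t+\zeta$, then $(p,A)=(q-D\zeta,X-D^2\zeta)$ is an upper jet of $u^t$. Let $S$ be given by Lemma \ref{iso}. By Lemma \ref{jets} with $R=S^{-1}$, followed by (c), the form $A(\xi)+|S\xi-\xi|^2/t$ belongs to $F_\eta(q)$. It is at most $X(\xi)+\theta|\xi|^2$, so (b) applies.
\end{proof}

The next lemma is the key step. It lifts $u$ to a function with a fixed modulus of continuity where a cut-off $\psi$ vanishes, and leaves $u$ unchanged where $\psi$ is large.

\begin{lem}\label{lift}
Let $G\Subset\Om'$ be open, $d=\frac12\operatorname{dist}(G,\p\Om')$, $M>0$, and $0\le\psi\in C^2(\R^n)$. There are constants $\Lambda,N>0$, depending only on these data, such that
$$\omega(s)=\frac1\Lambda\log(1+Ns^{3/4})$$
has the following property. Let $u$ be $C^2$ and $\eta$-admissible near $\overline{\Om'}$, with $\eta\le1$, and put
\begin{equation}\label{star}
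u^*(x)=\max_{y\in\overline{\Om'}}\{u(y)-\omega(|y-x|)\}.
\end{equation}
Assume that
\begin{equation}\label{bounds}
u\le M\ \text{ in }\overline{\Om'},\qquad u^*\ge-M\ \text{ in }G.
\end{equation}
Then for $x\in G$ every maximum point in \eqref{star} lies in $B_d(x)$, and
\begin{equation}\label{hat}
\hat u=\log\max\{e^u,\ e^{u^*}-\psi\}
\end{equation}
is semiconvex and $\eta$-admissible in $G$.
\end{lem}

\begin{proof}
(i) Let $C_0=1+e^M\sup_G(|D\psi|+|D^2\psi|)$ and $\Lambda=6nC_0$. For $s>0$,
\begin{equation}\label{omega}
\omega'=\frac{3N}{4\Lambda}s^{-1/4}e^{-\Lambda\omega},\qquad
-\omega''=\Lambda(\omega')^2+\frac{\omega'}{4s}.
\end{equation}
If $\omega(s)\le2M$, then $Ns^{3/4}\le e^{2\Lambda M}$. Hence we can fix $N$ so large that
\begin{equation}\label{steep}
s<d\quad\text{and}\quad\omega'(s)^2\ge128\,nC_0^4
\qquad\text{whenever }0<\omega(s)\le2M.
\end{equation}
By \eqref{bounds}, a maximum point $y$ for $x\in G$ satisfies $\omega(|y-x|)\le2M$, and so $|y-x|<d$. Thus in $G$ the function $u^*$ is the maximum of the functions $u(\cdot+z)-\omega(|z|)$, $|z|\le d$, whose Hessians are uniformly bounded. Therefore $u^*$ and $\hat u$ are semiconvex in $G$.

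(ii) Let $(q,X)$ be an upper jet of $\hat u$ at $x\in G$, defined by a function $\phi$. If $\hat u(x)=u(x)$, it is an upper jet of $u$ and there is nothing to prove. So assume $\hat u(x)>u(x)$. Then $\log(e^\phi+\psi)$ defines an upper jet $(p,A)$ of $u^*$ at $x$. With $a=e^{u^*(x)-\hat u(x)}\ge1$, differentiation gives
\begin{equation}\label{chain}
\begin{aligned}
q&=a(p-e^{-u^*}D\psi),\\
X+q\otimes q&=a(A+p\otimes p-e^{-u^*}D^2\psi).
\end{aligned}
\end{equation}
In particular $X\ge a(A-C_0g_q)$. By (a) and (b), it suffices to prove
\begin{equation}\label{goal}
A-C_0g_q\in F_0(q).
\end{equation}

(iii) Since $u^*(x)>u(x)$, a maximum point $y$ differs from $x$. Rotate the coordinates so that $y-x=se_n$, $s>0$, and write $\xi=(\xi',\xi_n)$. From now on $\omega'$ and $\omega''$ are evaluated at $s$. In Lemma \ref{jets} we have
$$p=\omega'e_n,\qquad P(\xi)=\frac{\omega'}s|\xi'|^2+\omega''\xi_n^2,\qquad A_{nn}\ge-\omega''>0 .$$
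Completing the square, we write
$$A(\xi)=A_0(\xi')+A_{nn}(\xi_n-b\cdot\xi')^2\ge A_0(\xi').$$
Let $Q$ be the positive square root of $I-q'\otimes q'/(1+|q|^2)$, which is the upper left $(n-1)\times(n-1)$ block of $g_q^{-1}$. By \eqref{steep} and \eqref{chain}, $|q'|\le aC_0$ and $|q|\ge a\omega'/2$. Hence $|I-Q|\le|I-Q^2|\le4C_0^2/(\omega')^2$, and by \eqref{steep},
\begin{equation}\label{beta}
\beta:=\frac{\omega'}s|I-Q|^2\le\frac{16C_0^4}{s(\omega')^3}\le\frac1{8ns\omega'} .
\end{equation}
Take $R\xi=(Q\xi',\,b\cdot Q\xi')$ in \eqref{couple}. Then $F_\eta(p)$ contains the form
$$A_0(Q\xi')+\frac{\omega'}s|\xi'-Q\xi'|^2+\omega''(\xi_n-b\cdot Q\xi')^2 .$$
By (c) it also contains the form obtained by changing the sign of $\xi_n$, and by (a) it contains the mean of the two. Since $\omega''<0$, it then contains by (b) the form
$$A_0(Q\xi')+\beta|\xi'|^2+\omega''\xi_n^2 .$$
Let $\lambda'$ denote the eigenvalues of $QA_0Q$. As $g_p=\operatorname{diag}(1,\dots,1,1+(\omega')^2)$, we have shown that $(\lambda'+(\beta+\eta)\one,-\gamma)\in\Gk$, where by \eqref{omega}--\eqref{steep} and \eqref{beta},
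$$\gamma=\frac{-\omega''}{1+(\omega')^2}-\eta\ \ge\ \frac\Lambda2+\frac1{8s\omega'}-1\ \ge\ n(2C_0+\beta).$$
Since $\eta\le C_0$, Lemma \ref{cone} implies $(\lambda',0)-C_0\one\in\Gk$.

Finally, regard $A_0$ as a form on $\R^n$. The matrix $g_q^{-1}A_0$ has zero last column and upper left block $Q^2A_0$, so its eigenvalues are $(\lambda',0)$. Hence $A_0-C_0g_q\in F_0(q)$, and \eqref{goal} follows from $A\ge A_0$.
\end{proof}

\section{Approximation}

A mollification averages Hessians which lie in different convex sets $F_\eta(p)$. The following lemma moves them into a single one.

\begin{lem}\label{move}
Given $L>0$ and $0\le\eta<\eta'$, there exists $T>0$ such that if $|p|\le L$, $X\ge-LI$ and $X\in F_\eta(p)$, then
$$X+T(p-q)\otimes(p-q)\in F_{\eta'}(q)\qquad\forall\ q\in\R^n .$$
\end{lem}

\begin{proof}
Let $\theta=(\eta'-\eta)/(2+L^2)$ and $\Sigma=\{\lambda\ge-L\one\ |\ \lambda+\eta\one\in\Gk\}$. We claim that there is a constant $C$ such that for each $\lambda\in\Sigma$ one can find $\bar\lambda\in\Sigma$ with $|\bar\lambda|\le C$ and $\bar\lambda\le\lambda+\theta\one$. Otherwise take $\lambda^m\in\Sigma$ for which this fails with $C=m$, and pass to a subsequence along which each coordinate converges in $[-L,\infty]$. For a fixed large $m_0$ we then have $\lambda^{m_0}\le\lambda^m+\theta\one$ for all sufficiently large $m$, a contradiction.

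Diagonalise $X$ in a $g_p$-orthonormal basis and apply the claim to its eigenvalues. We obtain $Y\in F_\eta(p)$ with $Y\le X+\theta g_p$ and $|Y|\le C(1+L^2)$. With $S$ as in Lemma \ref{iso}, and for $T$ depending only on $C,L,\theta$,
\begin{align*}
Y(S\xi)&\le Y(\xi)+2|Y||\xi||S\xi-\xi|+|Y||S\xi-\xi|^2\\
&\le X(\xi)+\theta(2+L^2)|\xi|^2+T\big((p-q)\cdot\xi\big)^2 .
\end{align*}
Now use (c) and (b).
\end{proof}

We recall Aleksandrov's theorem \cite[Chapter 6]{EG}. A semiconvex function $f$ is locally Lipschitz and has a second order expansion a.e. The pointwise Hessian $D^2f$ is locally integrable, and the distributional Hessian is the sum of $D^2f\,dx$ and a nonnegative matrix valued measure.

\begin{lem}\label{smooth}
Let $W$ be semiconvex and $\eta$-admissible in an open set $G$. Let $G'\Subset G$ be open and $\eta'>\eta$. Then for small $\delta>0$ there are $\eta'$-admissible functions $W_\delta\in C^\infty(G')$ which converge uniformly to $W$ as $\delta\to0$. The convergence is in $C^2_{loc}$ on any open subset of $G'$ where $W$ is $C^2$.
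\end{lem}

\begin{proof}
Choose $L$ such that $|DW|\le L$ and $D^2W\ge-LI$ a.e.\ near $\overline{G'}$. Let $T$ be given by Lemma \ref{move}, let $\rho_\delta$ be a standard mollifier, and put
\begin{equation}
W_\delta=\frac1T\log\big(\rho_\delta*e^{TW}\big).
\end{equation}
As $T$ is fixed, the assertions on convergence are clear. Given $x\in G'$, let $\pi$ be the probability measure proportional to $\rho_\delta(x-y)e^{TW(y)}dy$. Differentiating, and applying Aleksandrov's theorem to $e^{TW}$, we find that $q:=DW_\delta(x)=\int DW\,d\pi$ and
$$D^2W_\delta(x)\ge\int\big[D^2W+T(DW-q)\otimes(DW-q)\big]\,d\pi .$$
By Lemma \ref{move}, the integrand lies a.e.\ in the closed convex set $F_{\eta'}(q)$. Hence so does the integral, and by (b) so does $D^2W_\delta(x)$.
\end{proof}

Let $u$ be a locally bounded measurable function in $\Om$. We call $\{u_j\}$ an {\it approximating sequence} for $u$ if
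\begin{itemize}
\item $u_j$ is $C^2$ and $\eta_j$-admissible in an open set $\Om_j\subset\Om$, where $\eta_j\le1$ and $\eta_j\to0$;
\item each compact subset of $\Om$ is contained in $\Om_j$ for large $j$, and $u_j\to u$ in measure on it.
\end{itemize}

\begin{cor}\label{exist}
Every locally bounded $H_k$-subharmonic function $u$ has an approximating sequence.
\end{cor}

\begin{proof}
Let $G'\Subset G\Subset\Om'\Subset\Om$. For $x\in G$, the maximum points in \eqref{quad} satisfy $|y-x|^2\le2t\operatorname{osc}_{\overline{\Om'}}u$. So $u^t\to u$ pointwise in $G$ as $t\to0$, by upper semicontinuity. By Lemma \ref{visc}, and Lemma \ref{raise} with $\zeta=0$, the function $u^t$ is $0$-admissible in $G$ for small $t$. Apply Lemma \ref{smooth} to $u^t$, and let $G'$ exhaust $\Om$.
\end{proof}

Lemma \ref{smooth} also gives the integral inequality that we need. For $u\in C^2$ and $0\le l\le k$, put
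$$H_l^\eta[u]=\sigma_l\Big(D\Big(\frac{Du}w+\eta x\Big)\Big),$$
so that $H_l^0=H_l$. By \eqref{shape} and $w\ge1$, we have $H_l^\eta[u]\ge0$ if $u$ is $\eta$-admissible. Recall that Jacobian minors are null Lagrangians \cite{Da}: if $G$ is a bounded open set with smooth boundary and $V\in C^1(\overline G;\R^n)$, then $\int_G\sigma_l(DV)$ depends only on $V|_{\p G}$. In particular, on any bounded open set this integral is unchanged by a compactly supported $C^1$ modification of $V$.

\begin{cor}\label{compare}
Let $G$ be a bounded open set, $K\subset G$ compact, and let $u,v$ be $C^2$ near $\overline G$. Suppose there is a semiconvex, $\eta$-admissible function $W$ in $G$ which equals $u$ near $K$ and equals $v$ outside a compact subset of $G$. Then
\begin{equation}
\int_KH_l^\eta[u]\le\int_GH_l^\eta[v],\qquad 0\le l\le k.
\end{equation}
\end{cor}

\begin{proof}
Choose $\chi\in C_c^\infty(G)$ equal to $1$ on an open set $O\supset K\cup\operatorname{supp}(W-v)$. For $\eta'>\eta$, let $W_\delta$ be given by Lemma \ref{smooth} near $\operatorname{supp}\chi$, and put $v_\delta=\chi W_\delta+(1-\chi)v$. The function $H_l^{\eta'}[v_\delta]$ is nonnegative in $O$. As $\delta\to0$ it converges uniformly to $H_l^{\eta'}[u]$ on $K$, and to $H_l^{\eta'}[v]=H_l^{\eta'}[W]\ge0$ on $G\setminus O$. Hence
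$$\int_GH_l^{\eta'}[v]=\int_GH_l^{\eta'}[v_\delta]\ge\int_KH_l^{\eta'}[u]-o(1).$$
Let $\delta\to0$ and then $\eta'\to\eta$.
\end{proof}

\section{Weak continuity}

We begin with a density estimate, which will turn convergence in measure into uniform closeness of the liftings. An estimate of this kind underlies the weak Harnack inequality in \cite[\S2]{DTW}. The proof given here is De Giorgi's classical argument for minimal boundaries; see \cite{Gi}.

\begin{lem}\label{density}
There are $c,r_0>0$, depending only on $n$, such that if $r\le r_0$ and $u$ is $C^2$ and $1$-admissible in $B_r(y)$, then
$$|\{x\in B_r(y)\ |\ u(x)>u(y)-r\}|\ge cr^n .$$
\end{lem}

\begin{proof}
Let $E\subset\R^{n+1}$ be the subgraph of $u$, let $\mathcal B_s$ be the ball of radius $s\le r$ centred at $(y,u(y))$, and let $m(s)=|E\cap\mathcal B_s|>0$. The unit vector field $(-Du,1)/w$ is the outer normal of $E$ along the graph, and its divergence is $-H_1[u]\le n$. By the divergence theorem, the graph has area at most $m'(s)+nm(s)$ in $\mathcal B_s$, for a.e.\ $s$. The isoperimetric inequality for $E\cap\mathcal B_s$ now gives
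$$c_nm^{n/(n+1)}\le2m'+nm .$$
If $r_0$ is small, the last term is at most half of the left hand side. Integrating, we get $m(r)\ge2cr^{n+1}$. But $E\cap\mathcal B_r$ is contained in the product of the set in the lemma and an interval of length $2r$.
\end{proof}

\begin{lem}\label{glue}
Let $\{u_j\}$ and $\{v_j\}$ be approximating sequences for the same locally bounded function $u$. Let $G\Subset\Om$ be open, $K\subset G$ compact, and $\eta>0$. Then for all large $j$,
\begin{equation}
\int_KH_k^\eta[u_j]\le\int_GH_k^\eta[v_j].
\end{equation}
\end{lem}

\begin{proof}
We construct the function $W$ required in Corollary \ref{compare}. Choose open sets $U$, $Z$, $\Om'$, $\Om''$ with
$$K\subset U\Subset G\Subset\Om'\Subset\Om''\Subset\Om,\qquad \p U\subset Z\Subset G\setminus K,$$
and let $M=1+\sup_{\Om''}|u|$. Choose smooth functions $\psi\ge0$ and $\zeta$ on $\R^n$ such that
\begin{align*}
\psi&=0\ \text{ near }\overline Z, & \psi&=e^M\ \text{ outside a compact subset of }G\setminus K,\\
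\zeta&=1\ \text{ near }\p U, & \zeta&=-2\ \text{ outside a compact subset of }Z.
\end{align*}
Let $d$ and $\omega$ be as in Lemma \ref{lift}. They are independent of $j$. The function $\omega$ is increasing and concave with $\omega(0)=0$, so it is subadditive.

(i) We first show that $u_j$ and $v_j$ satisfy \eqref{bounds} for large $j$, and that
\begin{equation}\label{close}
\sup_G|u_j^*-v_j^*|\to0 .
\end{equation}
Let $r\in(0,d)$ be small. For large $j$, the set of points of $\Om''$ where $|u_j-u|\ge r$ or $|v_j-u|\ge r$ has measure less than $cr^n$. So by Lemma \ref{density}, for every $y\in\overline{\Om'}$ there exists $y'\in B_r(y)$ with
$$u_j(y')>u_j(y)-r,\qquad|u_j(y')-u(y')|<r,\qquad|v_j(y')-u(y')|<r .$$
Hence $u_j\le M-1+2r\le M$ in $\overline{\Om'}$. Taking $y=x\in G$, we also get
$$u_j^*(x)\ge u_j(y')-\omega(r)\ge1-M-r-\omega(r)\ge-M .$$
This is \eqref{bounds}. Next let $y$ be a maximum point for $u_j^*(x)$, $x\in G$. Then $|y-x|<d$, so $y'\in\Om'$ and
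$$v_j^*(x)\ge v_j(y')-\omega(|y-x|)-\omega(r)\ge u_j^*(x)-3r-\omega(r).$$
The two sequences can be exchanged and $r$ is arbitrarily small, so our assertions follow.

By Lemma \ref{lift}, for large $j$ the liftings $\hat u_j,\hat v_j$ are semiconvex and $\frac\eta2$-admissible in $G$. Since $u_j\le u_j^*\le M$ and $v_j\le v_j^*\le M$, they equal $u_j^*,v_j^*$ where $\psi=0$, and they equal $u_j,v_j$ where $\psi=e^M$.

(ii) Next we join $\hat u_j$ to $\hat v_j$ across $\p U$. With $L=N/\Lambda$, subadditivity gives
$$|u_j^*(y)-u_j^*(x)|\le\omega(|y-x|)\le L|y-x|^{3/4}.$$
Consider the sup-convolution $(u_j^*)^t$ defined by \eqref{quad}. For $x\in Z$, its maximum points satisfy $|y-x|^2\le2tL|y-x|^{3/4}$. Hence $|y-x|\le(2tL)^{4/5}$ and
\begin{equation}\label{tau}
0\le(u_j^*)^t-u_j^*\le\tau:=L(2tL)^{3/5}\qquad\text{in }Z.
\end{equation}
For small $t$ these points lie in the interior of $\{\psi=0\}$, where $u_j^*=\hat u_j$ is $\frac\eta2$-admissible. Both $\tau$ and $\tau^2/t$ tend to $0$ with $t$. So by Lemma \ref{raise} we can fix $t$, independently of $j$, such that the semiconvex function
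$$h_j=(u_j^*)^t+\tau\zeta$$
is $\eta$-admissible in $Z$. By \eqref{close}, $|u_j^*-v_j^*|\le\tau$ in $G$ for large $j$. By \eqref{tau} we then have, in $Z$,
\begin{align*}
h_j&\ge\max(\hat u_j,\hat v_j)\quad\text{where }\zeta=1,\\
h_j&\le\min(\hat u_j,\hat v_j)\quad\text{where }\zeta=-2 .
\end{align*}
Put $h_j=-\infty$ outside $Z$, and define
$$W=\begin{cases}\max(\hat u_j,h_j)&\text{in }U,\\ \max(\hat v_j,h_j)&\text{in }G\setminus U.\end{cases}$$
Near $\p U$ we have $W=h_j$, and near each point of $G\setminus Z$ the function $W$ coincides with $\hat u_j$ or with $\hat v_j$. Hence $W$ is semiconvex and $\eta$-admissible in $G$. It equals $u_j$ near $K$, and $v_j$ outside a compact subset of $G$. Corollary \ref{compare} completes the proof.
\end{proof}

\begin{lem}\label{limit}
Let $\{u_j\}$ be an approximating sequence for a locally bounded function $u$. Then $H_k[u_j]\,dx$ converges weakly to a nonnegative Radon measure which depends only on $u$.
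\end{lem}

\begin{proof}
As in \cite{DWZ}, we bound the masses by comparison with a steep convex function. Consider a ball $B_{3r}\Subset\Om$, say centred at $0$, and let $j$ be large. Choose $a_j>0$ so large that $\phi_j=a_j(|x|^2-4r^2)$ is less than $u_j$ on $\overline B_r$ and greater than $u_j$ on $\p B_{3r}$. On $\p B_{3r}$ the vector field $x+D\phi_j/\sqrt{1+|D\phi_j|^2}$ equals $b_jx$, for a constant $0<b_j\le1+\frac1{3r}$. By Corollary \ref{compare} with $W=\max(u_j,\phi_j)$, and the null Lagrangian property,
$$\int_{B_r}H_l^1[u_j]\le\int_{B_{3r}}H_l^1[\phi_j]=\binom nl b_j^{\,l}\,|B_{3r}|,\qquad 0\le l\le k.$$
Thus the nonnegative functions $H_l^1[u_j]$ are bounded in $L^1_{loc}$. By \eqref{expand},
$$H_k^\eta=\sum_{i=0}^k\binom{n-k+i}i(\eta-1)^iH^1_{k-i}.$$
Hence for $G\Subset\Om$, large $j$, and $0\le\eta\le1$,
\begin{equation}\label{mass}
\int_G|H_k[u_j]|\le C_G,\qquad\int_G\big|H_k^\eta[u_j]-H_k[u_j]\big|\le C_G\,\eta .
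\end{equation}
So $H_k[u_j]\,dx$ has the same weak limit points as the nonnegative measures $H_k^{\eta_j}[u_j]\,dx$, and every subsequence has a weakly convergent subsequence.

A subsequence of an approximating sequence is again one. It therefore remains to show that $\mu=\nu$ whenever $\{u_j\}$ and $\{v_j\}$ are approximating sequences for $u$ with $H_k[u_j]\,dx\to\mu$ and $H_k[v_j]\,dx\to\nu$. Let $j\to\infty$ and then $\eta\to0$ in Lemma \ref{glue}, using \eqref{mass} for both sequences. We obtain
$$\mu(\operatorname{int}K)\le\nu(\overline G)$$
for all compact $K$ and open $G$ with $K\subset G\Subset\Om$. Taking for $K$ and $G$ neighbourhoods which shrink to a given compact set $K_0$, we get $\mu(K_0)\le\nu(K_0)$. By symmetry, $\mu=\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Corollary \ref{exist} and Lemma \ref{limit}, we may define $\mu_k[u]$ as the weak limit of $H_k[v_j]\,dx$, where $\{v_j\}$ is any approximating sequence for $u$. If $u\in C^2$ we can take $v_j=u$. This proves (i).

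For (ii), fix $f\in C_c(\Om)$ and an increasing exhaustion of $\Om$ by open sets $\Om_j\Subset\Om$ containing $\operatorname{supp}f$. From an approximating sequence for $u_j$, select a $\frac1j$-admissible function $v_j\in C^2(\Om_j)$ such that $|v_j-u_j|\le\frac1j$ in $\Om_j$ outside a set of measure at most $\frac1j$, and
$$\Big|\int fH_k[v_j]\,dx-\int f\,d\mu_k[u_j]\Big|\le\frac1j .$$
Since $u_j\to u$ a.e., $\{v_j\}$ is an approximating sequence for $u$. Therefore $\int fH_k[v_j]\,dx\to\int f\,d\mu_k[u]$, and (ii) follows.
\end{proof}

\begin{rem}
In Lemma \ref{lift}, the two terms of $-\omega''$ in \eqref{omega} have separate roles. The first absorbs the second derivatives of the cut-off, and the second absorbs the change of gradient, through \eqref{beta}. The second term is positive because the exponent $3/4$ is less than $1$. In Lemma \ref{glue} we have $\tau^2/t\to0$ because the exponent is greater than $2/3$.
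\end{rem}

\begin{rem}
Our smooth approximations are only $\eta$-admissible, with $\eta$ arbitrarily small. The local approximation by smooth functions which are exactly $H_k$-subharmonic, \cite[Theorem 4.1]{DWZ}, is a stronger statement. It is neither used nor reproved here.
\end{rem}

\end{document}
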